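\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\caO}{{\mathcal O}}
\newcommand{\Sb}{{\mathfrak S}^{(\beta)}}
\newcommand{\Ub}{\Upsilon^{(\beta)}}
\newcommand{\db}{\partial^{(\beta)}}

\begin{document}
\pagestyle{plain}
\title{Lagrange interpolation and the polynomials for $GL_p\times GL_q$ orbit closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B.~Wyser and A.~Yong attached polynomials to the $GL_p\times GL_q$ orbit closures in the flag variety by a divided difference recursion. They showed that these are independent of the choices in the recursion, and that they represent the orbit closures in cohomology and $K$-theory, both ordinary and equivariant. We give a short proof of these results. It rests on one identity: the polynomial of a closed orbit is the Lagrange interpolant of the restrictions of its class to the torus fixed points.
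\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The representatives in ordinary cohomology}
Let $n=p+q$, and let $K=GL_p\times GL_q$ be the block diagonal subgroup of the complex group $GL_n$. It has finitely many orbits on the variety $GL_n/B$ of complete flags $F_\bullet$ in $\C^n$. Following T.~Matsuki-T.~Oshima \cite{MO} and A.~Yamamoto \cite{Yamamoto}, one labels the orbits by {\bf $(p,q)$-clans}. A clan joins some disjoint pairs among $1,\ldots,n$ by arcs and signs the remaining vertices, so that the signs sum to $p-q$. Write $Y_\gamma$ for the closure of the orbit labeled $\gamma$.

The closed orbits belong to the {\bf matchless} clans $\tau=\tau_1\cdots\tau_n$, which have no arcs. Such an orbit consists of the flags $F_i={\rm span}(b_1,\ldots,b_i)$ for which $b_i\in{\rm span}(e_1,\ldots,e_p)$ when $\tau_i=+$, and $b_i\in{\rm span}(e_{p+1},\ldots,e_n)$ when $\tau_i=-$.

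Let $\pi_i$ be the map that forgets $F_i$; it is a Zariski locally trivial ${\mathbb P}^1$-bundle. The variety $\pi_i^{-1}\pi_i(Y_\gamma)$ is irreducible and $K$-stable, so it is an orbit closure. When it is larger than $Y_\gamma$, its clan is denoted $s_i\cdot\gamma$. By a theorem of R.~W.~Richardson-T.~A.~Springer \cite[Theorem~4.6]{RS}, each clan has an expression
\begin{equation}\label{eqn:chain}
\gamma=s_{k_1}\cdot s_{k_2}\cdots s_{k_l}\cdot\tau \qquad\text{with $\tau$ matchless.}
\end{equation}

Suppose the $+$'s of $\tau$ are in positions $i_1<\cdots<i_p$. Let ${\mathfrak s}_\tau(X)$ be the {\bf flagged Schur polynomial} $\sum_U {\bf x}^U$, summed over the semistandard tableaux $U$ whose row $a$ has $q+a-i_a$ entries, none exceeding $i_a$. Reversing the signs of $\tau$ gives a $(q,p)$-clan $\widehat\tau$. With $\partial_if=(f-f^{s_i})/(x_i-x_{i+1})$, B.~Wyser-A.~Yong set
\[
\Upsilon_\tau={\mathfrak s}_\tau(X)\,{\mathfrak s}_{\widehat\tau}(X)
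\qquad\text{and}\qquad
\Upsilon_\gamma=\partial_{k_1}\cdots\partial_{k_l}\Upsilon_\tau .
\]
In Borel's presentation of $H^\star(GL_n/B;\Z)$, the variable $x_i$ stands for $-c_1(F_i/F_{i-1})$. Our aim is a simple proof of the following result and of its versions in equivariant cohomology and $K$-theory.

\begin{Theorem}[{\cite[Theorem~1.1]{WY}}]\label{thm:intro}
The polynomial $\Upsilon_\gamma$ is the same for all expressions (\ref{eqn:chain}), and it represents $[Y_\gamma]\in H^\star(GL_n/B;\Z)$.
\end{Theorem}

For instance, $s_1$ takes both ${+}{-}{+}$ and ${-}{+}{+}$ to the clan with an arc from $1$ to $2$. Their polynomials are $x_1(x_1+x_2)$ and $x_1^2$, and $\partial_1$ sends each to $x_1+x_2$.

\subsection{The method and comparisons to the literature}
The polynomial $\Upsilon_\tau$ has a version $\Upsilon_\tau(X;Y)$ that is equivariant for the diagonal torus $T$. The $T$-fixed points of $Y_\tau$ are the coordinate flags of the permutations in
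\[
W_\tau=\{w\in S_n : w(i)\leq p \text{ exactly when } \tau_i=+\}.
\]
We will prove the identity
\begin{equation}\label{eqn:introkey}
\Upsilon_\tau(X;Y)=\sum_{w\in W_\tau}\Bigg(\prod_{\substack{i<j\\ \tau_i\neq\tau_j}}(y_{w(i)}-y_{w(j)})\Bigg)
\prod_{i<j}\frac{x_i-y_{w(j)}}{y_{w(i)}-y_{w(j)}}.
\end{equation}
The second product equals $1$ at the fixed point $w$ and $0$ at the others. The first is the Euler class of the normal space to $Y_\tau$ at $w$. So $\Upsilon_\tau(X;Y)$ represents $[Y_\tau]_T$. The same identity shows that its degree in $x_i$ is at most $n-i$. Divided differences preserve these bounds, and a polynomial obeying them is determined by its values at the fixed points. This makes the choice of (\ref{eqn:chain}) irrelevant.

The plan of combining these degree bounds with localization is that of \cite{WY}. What is simpler here is the way it is carried out.
\begin{itemize}
\item In \cite{WY}, the class of $Y_\tau$ comes from B.~Wyser's theorem that $Y_\tau$ is a Richardson variety \cite{Wyser12}, together with the formulas for classes of Schubert varieties and of their intersections. The degree bounds come from a separate count in the tableau formula of A.~Knutson-E.~Miller-A.~Yong \cite{KMY} for vexillary permutations. Identity (\ref{eqn:introkey}) replaces both arguments, and we use no Schubert varieties.
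\item Uniqueness is obtained there by expanding in double Schubert polynomials and inducting along Bruhat order. In the Lagrange basis it is immediate. Of Schubert polynomials we use only the definition.
\item The $K$-theory recursion is justified there by multiplicity-freeness and M.~Brion's theorem on rational singularities \cite{Brion01}. Normality suffices, and we include its proof.
\end{itemize}
Beyond the facts about orbits recalled above and basic algebraic geometry, we assume the flagged Jacobi-Trudi identity and the standard localization formulas. The Gr\"obner basis and singularity results of \cite{WY} are not treated here.

Y.~Chen-N.~Fan-R.~Xiong-M.~Yao have since found the double Schubert expansion of $\Upsilon_\gamma(X;Y)$, taking the construction of \cite{WY} as input \cite{CFXY1}. They have also extended these polynomials to a larger family of spherical subgroups \cite{CFXY2}. In ordinary cohomology, E.~Marberg-B.~Pawlowski \cite{MP} define representatives for classical symmetric pairs from Brion's Schubert expansion. Their product formula for the present pair again goes through Richardson varieties.

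Our contribution is identity (\ref{eqn:introkey}), its $K$-theoretic form, and their use in this problem. The ingredients are known. Interpolation at permutations of an alphabet goes back to A.~Lascoux-M.-P.~Sch\"utzenberger \cite{LS}. Lemma~\ref{lemma:sym} is a form of the bialternant formula for factorial Schur and Grothendieck polynomials, with the alphabets exchanged; see T.~Ikeda-H.~Naruse \cite{IN}. Lemma~\ref{lemma:flagged} is a case of a theorem of M.~Wachs \cite{Wachs}. Wyser \cite{Wyser13} used the fixed point restrictions of $[Y_\tau]_T$ to verify a different representative. The birationality in Proposition~\ref{prop:step} was noted by Brion \cite{Brion01}, and the normality argument is C.~S.~Seshadri's descending induction, in the form given by Brion \cite[Section~3]{Brion03}.

\subsection{Organization}
Section~\ref{sec:def} recalls the deformed polynomials that cover all four cohomology theories. Section~\ref{sec:interp} proves (\ref{eqn:introkey}) for them, using only polynomial algebra. Section~\ref{sec:classes} states the refinements of Theorem~\ref{thm:intro} and completes the proofs.

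\section{The deformed polynomials and their classes}

\subsection{Definition of $\Ub_\gamma$}\label{sec:def}
Fix $\beta\in\{0,1\}$; the value $0$ will give cohomology and $1$ will give $K$-theory. We work with polynomials in $X=(x_1,\ldots,x_n)$ over the field $\Q(Y)=\Q(y_1,\ldots,y_n)$. Put
\[
a\ominus b=\frac{a-b}{1-\beta b},\qquad z_j=\frac{y_j}{1+\beta y_j},\qquad
P_m(z)=\prod_{i<m}(x_i\ominus z),
\]
so that $x_i\ominus z_j=x_i-y_j+\beta x_iy_j$. Define
\begin{equation}\label{eqn:dd}
\db_if=\partial_i\big((1-\beta x_{i+1})f\big)=\frac{f}{x_i\ominus x_{i+1}}+\frac{f^{s_i}}{x_{i+1}\ominus x_i}.
\end{equation}
The {\bf $\beta$-double Schubert polynomials} $\Sb_w=\Sb_w(X;Y)$, for $w\in S_n$, are given by
\[
\Sb_{w_0}=\prod_{j=1}^nP_j(z_{w_0(j)}),\qquad
\Sb_{ws_i}=\db_i\Sb_w\quad\text{if $w(i)>w(i+1)$},
\]
where $w_0(j)=n+1-j$.

For a matchless $(p,q)$-clan $\tau$, let $v(\tau)$ be the permutation with $1,\ldots,p$ in increasing order at the $+$'s and $p+1,\ldots,n$ in increasing order at the $-$'s. The permutation $v(\widehat\tau)$ is called $u(\tau)$ in \cite{WY}. As in that paper, set
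\[
\Ub_\tau=\Sb_{v(\tau)}(X;y_1,\ldots,y_n)\,\Sb_{v(\widehat\tau)}(X;y_n,\ldots,y_1),
\qquad
\Ub_\gamma=\db_{k_1}\cdots\db_{k_l}\Ub_\tau .
\]
These lie in $\Z[X,Y]$, and for now $\Ub_\gamma$ depends on (\ref{eqn:chain}). The specializations of interest are
\[
\Upsilon_\gamma(X;Y)=\Upsilon^{(0)}_\gamma,\qquad
\Upsilon^K_\gamma(X;Y)=\Upsilon^{(1)}_\gamma\Big(x_i\mapsto1-x_i;\ y_j\mapsto\frac{1-y_j}{y_j}\Big),
\]
and $\Upsilon^K_\gamma(X)=\Upsilon^K_\gamma(X;1,\ldots,1)$.

Our computations use one rule. Note that $\db_i(x_i\ominus z)=1$, and that $P_m(z)$ is symmetric in $x_i,x_{i+1}$ unless $m=i+1$. Therefore:
\begin{itemize}
\item[($*$)] If exactly one factor in a product of $P_m$'s has index $m=i+1$, then $\db_i$ lowers that index to $i$ and changes nothing else.
\end{itemize}

Let $\tau^0={-}\cdots{-}{+}\cdots{+}$. Write $\tau\to_i\tau'$ if $\tau'$ comes from $\tau$ by changing ${-}{+}$ to ${+}{-}$ in positions $i,i+1$.

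\begin{Lemma}\label{lemma:rec}
The polynomials $\Phi_\tau=\Sb_{v(\tau)}$ form the unique solution of
\begin{equation}\label{eqn:rec}
\Phi_{\tau^0}=\prod_{a=1}^pP_{q+1}(z_a),\qquad \Phi_{\tau'}=\db_i\Phi_\tau\quad\text{whenever $\tau\to_i\tau'$}.
\end{equation}
\end{Lemma}
\begin{proof}
Every matchless clan can be reached from $\tau^0$, which gives uniqueness. If $\tau\to_i\tau'$, then $v(\tau)$ has a descent at $i$ and $v(\tau')=v(\tau)s_i$, which gives the recursion.

For the initial value, divide the positions into blocks $[1,q]$ and $[q+1,n]$. Start from $w_0$ and, for $j=1,\ldots,n$ in turn, slide the entry $w_0(j)$ to the first position of its block. The result is $v(\tau^0)$. Each entry passes only larger ones, so its step from position $i+1$ to $i$ applies $\db_i$. At that moment its own factor has index $i+1$, those of earlier entries have index at most $i$, and those of later entries have index greater than $j\geq i+1$. So ($*$) applies at every step. The factors of the first block end with index $1$, and those of the second with index $q+1$.
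\end{proof}

The next lemma matches these definitions with those of Section~1.

\begin{Lemma}\label{lemma:flagged}
We have ${\mathfrak S}^{(0)}_{v(\tau)}(X;0)={\mathfrak s}_{\widehat\tau}(X)$. Hence $\Upsilon_\tau(X;0)=\Upsilon_\tau$.
\end{Lemma}
\begin{proof}
We check that ${\mathfrak s}_{\widehat\tau}$ solves (\ref{eqn:rec}) at $\beta=0$, $Y=0$. For $\tau^0$ there is a single tableau, of weight $(x_1\cdots x_q)^p$. In general, let $j_1<\cdots<j_q$ be the positions of the $-$'s of $\tau$. The flagged Jacobi-Trudi identity \cite{Wachs} reads
\[
{\mathfrak s}_{\widehat\tau}=\det\big(h_{p+b-j_a}(x_1,\ldots,x_{j_a})\big)_{1\leq a,b\leq q},
\]
where $h_m$ is the complete homogeneous symmetric polynomial. If $\tau\to_i\tau'$, every row is symmetric in $x_i,x_{i+1}$ except the one with $j_a=i$. Since $\partial_ih_m(x_1,\ldots,x_i)=h_{m-1}(x_1,\ldots,x_{i+1})$, applying $\partial_i$ gives the determinant for $\tau'$.
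\end{proof}

\subsection{An interpolation formula for $\Ub_\tau$}\label{sec:interp}
Let $\Gamma$ be the $\Q(Y)$-vector space of polynomials of degree at most $n-i$ in $x_i$ for every $i$. Its dimension is $n!$. For $w\in S_n$, put
\[
f|_w=f(x_i\mapsto z_{w(i)})
\qquad\text{and}\qquad
L_w=\prod_{i<j}\frac{x_i\ominus z_{w(j)}}{z_{w(i)}\ominus z_{w(j)}}\in\Gamma .
\]

\begin{Lemma}[Lagrange interpolation]\label{lemma:lagrange}
\
\begin{itemize}
\item[(I)] $L_w|_v=\delta_{v,w}$, and $f=\sum_wf|_w\,L_w$ for all $f\in\Gamma$. In particular, $\sum_wL_w=1$.
\item[(II)] Each $\db_i$ maps $\Gamma$ into itself.
\end{itemize}
\end{Lemma}
\begin{proof}
(I) Clearly $L_w|_w=1$. If $v$ first differs from $w$ in position $i$, then $v(i)=w(j)$ for some $j>i$, so $L_w|_v=0$. Thus the $n!$ polynomials $L_w$ are a basis of $\Gamma$, dual to the evaluations.

(II) For $f\in\Gamma$, the polynomial $(1-\beta x_{i+1})f$ has degree at most $n-i$ in each of $x_i$ and $x_{i+1}$. Antisymmetrizing keeps these two bounds, and dividing by $x_i-x_{i+1}$ lowers both by one. The degrees in the other variables do not increase.
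\end{proof}

\begin{Lemma}\label{lemma:sym}
If the $+$'s of $\tau$ are in positions $i_1<\cdots<i_p$, then
\[
\Sb_{v(\tau)}=\sum_{\sigma\in S_p}\frac{\prod_{a=1}^pP_{i_a}(z_{\sigma(a)})}{\prod_{a<b}(z_{\sigma(a)}\ominus z_{\sigma(b)})}.
\]
\end{Lemma}
\begin{proof}
By ($*$), the sum obeys the recursion in (\ref{eqn:rec}) term by term. For $\tau^0$ we have $i_a=q+a$, and the sum is
\[
\prod_{a=1}^pP_{q+1}(z_a)\cdot\sum_{\sigma\in S_p}\ \prod_{a<b}\frac{x_{q+a}\ominus z_{\sigma(b)}}{z_{\sigma(a)}\ominus z_{\sigma(b)}}.
\]
The last sum is $1$, by Lemma~\ref{lemma:lagrange}(I) for $S_p$. Now apply Lemma~\ref{lemma:rec}.
\end{proof}

We can now prove the main identity, whose case $\beta=0$ is (\ref{eqn:introkey}).

\begin{Proposition}\label{prop:key}
For every matchless clan $\tau$,
\begin{equation}\label{eqn:key}
\Ub_\tau=\sum_{w\in W_\tau}\Bigg(\prod_{\substack{i<j\\ \tau_i\neq\tau_j}}(z_{w(i)}\ominus z_{w(j)})\Bigg)L_w .
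\end{equation}
\end{Proposition}
\begin{proof}
After cancellation, the term indexed by $w$ is
\[
\frac{\prod_{\tau_j=+}P_j(z_{w(j)})}{\prod_{i<j,\ \tau_i=\tau_j=+}(z_{w(i)}\ominus z_{w(j)})}
\cdot
\frac{\prod_{\tau_j=-}P_j(z_{w(j)})}{\prod_{i<j,\ \tau_i=\tau_j=-}(z_{w(i)}\ominus z_{w(j)})}.
\]
To choose $w\in W_\tau$ is to arrange $1,\ldots,p$ on the $+$'s and, independently, $p+1,\ldots,n$ on the $-$'s. So the sum factors. By Lemma~\ref{lemma:sym} for $\tau$ and for $\widehat\tau$, its two factors are $\Sb_{v(\tau)}(X;y_1,\ldots,y_n)$ and $\Sb_{v(\widehat\tau)}(X;y_n,\ldots,y_1)$.
\end{proof}

\begin{Example}
Take $\tau={+}{-}{+}$ and $\beta=0$. Then $W_\tau=\{132,231\}$, and (\ref{eqn:key}) gives
\[
(x_1-y_3)\,\frac{(x_1-y_2)(x_2-y_2)-(x_1-y_1)(x_2-y_1)}{y_1-y_2}=(x_1-y_3)(x_1+x_2-y_1-y_2).
\]
At $Y=0$ we recover the polynomial $x_1(x_1+x_2)$ from Section~1.\qed
\end{Example}

\subsection{Classes in the Borel models}\label{sec:classes}
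In $H^\star_T(GL_n/B;\Z)$, the variables $x_i$ and $y_j$ stand for $-c_1^T(F_i/F_{i-1})$ and $-c_1^T(\C e_j)$. In $K^\circ_T(GL_n/B)$, they stand for $[F_i/F_{i-1}]$ and $[\C e_j]$. Forgetting the torus sets $y_j=0$ in the first ring and $y_j=1$ in the second. Here are the refinements of Theorem~\ref{thm:intro}.

\begin{Theorem}[\cite{WY}]\label{thm:equiv}
The polynomial $\Upsilon_\gamma(X;Y)$ is independent of (\ref{eqn:chain}), and it represents $[Y_\gamma]_T\in H^\star_T(GL_n/B;\Z)$.
\end{Theorem}

\begin{Theorem}[\cite{WY}]\label{thm:K}
Both $\Upsilon^K_\gamma(X;Y)$ and $\Upsilon^K_\gamma(X)$ are independent of (\ref{eqn:chain}). They represent the class of $\caO_{Y_\gamma}$ in $K^\circ_T(GL_n/B)$ and in $K^\circ(GL_n/B)$, respectively.
\end{Theorem}

We treat the two equivariant theories together. If $\beta=0$, let $[V]_T$ be the fundamental class of a $T$-stable subvariety $V$, and let $\langle f\rangle$ be the class represented by $f\in\Z[X,Y]$. If $\beta=1$, let $[V]_T$ be the class of $\caO_V$, and let $\langle f\rangle$ be the class represented by $f$ after the substitution that defines $\Upsilon^K_\gamma(X;Y)$. In the latter case $x_i$ becomes $1-[F_i/F_{i-1}]$ and $z_j$ becomes $1-[\C e_j]$. Either way, this identifies the coefficient ring with a subring of $\Q(Y)$.

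Identify $w\in S_n$ with the $T$-fixed flag having basis $e_{w(1)},\ldots,e_{w(n)}$. We use three standard facts; see \cite{AF} for cohomology and \cite[Chapters~5 and~6]{CG} for $K$-theory.
\begin{itemize}
\item[(L1)] A class is determined by its restrictions to the fixed points. The restriction of $\langle f\rangle$ to $w$ is $f|_w$.
\item[(L2)] If $V$ is smooth, then $[V]_T|_w$ is the Euler class of the normal space to $V$ at $w$ when $w\in V$, and is zero otherwise. The tangent space to $GL_n/B$ at $w$ is $\bigoplus_{i<j}{\rm Hom}(\C e_{w(i)},\C e_{w(j)})$, and its $(i,j)$ summand has Euler class $z_{w(i)}\ominus z_{w(j)}$.
\item[(L3)] $\pi_i^*\pi_{i*}\langle f\rangle=\langle\db_if\rangle$. Indeed, the right side of (\ref{eqn:dd}), evaluated at $w$, is the localization formula on the fiber ${\mathbb P}^1$ through $w$ and $ws_i$.
\end{itemize}

The last ingredient is the known behavior of orbit closures under $\pi_i$. Only the first paragraph of its proof is needed for Theorems~\ref{thm:intro} and~\ref{thm:equiv}.

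\begin{Proposition}\label{prop:step}
In both theories, $\pi_i^*\pi_{i*}[Y_\gamma]_T=[Y_{s_i\cdot\gamma}]_T$ whenever $s_i\cdot\gamma$ is defined.
\end{Proposition}
\begin{proof}
Put $\pi=\pi_i$, $V=Y_\gamma$ and $Z=\pi(V)$. As $\pi$ is smooth, it suffices to show that $\pi_*[V]_T=[Z]_T$. Since $\pi^{-1}(Z)\neq V$, we have $\dim Z=\dim V$. So if $Q$ is the dense orbit of $V$, the map of orbits $Q\to\pi(Q)$ has finite fibers. Each fiber is an orbit of the stabilizer in $K$ of a partial flag. This stabilizer is connected, being Zariski open in the vector space of block diagonal matrices that preserve the partial flag. Hence the fibers are points, and $V\to Z$ is birational. This settles cohomology.

In $K$-theory, note that $R^m\pi_*$ vanishes on coherent sheaves for $m\geq2$. Thus $R^1\pi_*\caO_V$ is a quotient of $R^1\pi_*\caO_{GL_n/B}=0$. If $\pi^{-1}(Z)$ is normal, then so is $Z$, and birationality gives $\pi_*\caO_V=\caO_Z$. It therefore remains to prove that all orbit closures are normal.

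Suppose not, and let $V$ now be a non-normal one of largest dimension. Let $\nu:\widetilde V\to V$ be its normalization. The sheaf ${\mathcal F}=\nu_*\caO_{\widetilde V}/\caO_V$ has the non-normal locus as its support; let $C$ be an irreducible component of this locus. Any two flags are linked by changing one subspace at a time, so some $\pi=\pi_i$ has $\pi^{-1}\pi(C)\neq C$. Put $Z=\pi(V)$. Then $V\neq\pi^{-1}(Z)$, since otherwise each component of the non-normal locus would be a union of fibers. By maximality $\pi^{-1}(Z)$ is normal, and so is $Z$. Both $V$ and $\widetilde V$ are proper and birational over $Z$, so the first two sheaves in the exact sequence
\[
0\to\pi_*\caO_V\to\pi_*\nu_*\caO_{\widetilde V}\to\pi_*{\mathcal F}\to R^1\pi_*\caO_V=0
\]
both equal $\caO_Z$. Hence $\pi_*{\mathcal F}=0$. On the other hand, let ${\mathcal G}\subseteq{\mathcal F}$ be the subsheaf annihilated by the ideal of $C$. Its support is all of $C$, because $C$ is a component of the support of ${\mathcal F}$. Since $C\to\pi(C)$ is finite over a dense open set, $0\neq\pi_*{\mathcal G}\subseteq\pi_*{\mathcal F}$. This is a contradiction.
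\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:intro}, \ref{thm:equiv} and~\ref{thm:K}]
A closed orbit $Y_\tau$ is smooth, and its fixed points are the $w\in W_\tau$. Its tangent space at such a $w$ is the image of the Lie algebra of $K$, that is, the sum of the $(i,j)$ summands with $\tau_i=\tau_j$. By (L2), the coefficient of $L_w$ in (\ref{eqn:key}) is therefore $[Y_\tau]_T|_w$, for every $w\in S_n$. Lemma~\ref{lemma:lagrange}(I) and (L1) now give
\[
\Ub_\tau\in\Gamma\qquad\text{and}\qquad\langle\Ub_\tau\rangle=[Y_\tau]_T.
\]
Follow any expression (\ref{eqn:chain}). The first property persists by Lemma~\ref{lemma:lagrange}(II), and the second by (L3) and Proposition~\ref{prop:step}. Thus $\Ub_\gamma\in\Gamma$ and $\langle\Ub_\gamma\rangle=[Y_\gamma]_T$. Interpolating once more,
\[
\Ub_\gamma=\sum_{w\in S_n}[Y_\gamma]_T|_w\;L_w ,
\]
and the right side depends only on $\gamma$. This proves the equivariant statements. The others follow by forgetting the torus. For Theorem~\ref{thm:intro}, use Lemma~\ref{lemma:flagged} and the fact that setting $Y=0$ commutes with each $\partial_i$.
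\end{proof}

\begin{Remark}
Independence of (\ref{eqn:chain}) also holds when $\beta$ is an indeterminate. Give $\beta$ degree $-1$. Then each expression (\ref{eqn:chain}) yields a homogeneous polynomial of degree $pq-l={\rm codim}\,Y_\gamma$, and a homogeneous polynomial of known degree is determined by its value at $\beta=1$.\qed
\end{Remark}

\end{document}
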